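\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{\mathbf a}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On Exponential Diophantine Equations in Two Unknowns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Matiyasevich proved in 1979 that solvability of exponential Diophantine
equations in three unknowns is undecidable, and Jones and Matiyasevich
showed that exponentiation to the base two is enough. For that base,
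equations in one unknown are decidable. We settle the remaining case:
equations in two unknowns are undecidable. More precisely, every
recursively enumerable set is defined by a formula
\[
  \exists x\ \bigl[\,F(\ba,x)\mid E(\ba,x)\,\bigr],
\]
where $F$ and $E$ are differences of terms built from addition,
multiplication, and $2^x$. The second unknown is the quotient, and it
occurs linearly. The proof computes with greatest common divisors that are
never available as terms, and uses a geometric-series quotient to turn a
polynomial relation among them into a congruence for $x$. As an
application, we prove Sun's conjecture that exponential Diophantine
equations in the squares of three rational unknowns are undecidable.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\N=\{0,1,2,\ldots\}$. An \emph{exponential Diophantine equation} is an
equation between two expressions formed from variables and natural-number
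constants by addition, multiplication, and exponentiation, with $0^0=1$.
Its unknowns range over $\N$ unless we say otherwise. It is a
\emph{base-two} equation if every exponentiation has the form $2^t$.
Exponentials may be nested. Subtraction, division, remainder, and greatest
common divisor are not part of the language.

Davis, Putnam, and Robinson~\cite{DPR1961} proved that every recursively
enumerable set is the set of parameters for which some exponential
Diophantine equation is solvable. Matiyasevich~\cite{Mat1970} then showed
that polynomial equations suffice. When exponentiation is retained, very
few unknowns are needed. In 1979, Matiyasevich~\cite{Mat1979} reduced their
number to three; see also~\cite[Section~8.2]{Mat1993}. Jones and
Matiyasevich~\cite{JM1982} obtained base-two representations
\begin{equation}\label{eq:JM}
  \exists x\,\exists y\ \bigl[\,A(\ba,x,y)\leq B(\ba,x,y)\,\bigr],
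\end{equation}
which become equations at the cost of a third unknown. In the other
direction, Levitz~\cite{Levitz1985} proved that base-two equations in one
unknown are decidable. The restriction on the language matters here: with
integer division and remainder allowed, one unknown already gives
undecidability~\cite[Section~2]{IPS2026}.

To our knowledge, the bound of three has not been lowered since 1979. One
case is therefore left:
\begin{equation}\label{eq:problem}
  \text{Is solvability of exponential Diophantine equations in two
  unknowns decidable?}
\end{equation}
We show that it is not, even for base-two equations that are linear in one
of the two unknowns.

There is a parallel question over the rationals, where
Prunescu~\cite{Prunescu2020} proved undecidability. Sun~\cite{Sun2021}
deduced from the three-unknown theorem that eight rational unknowns
suffice, and that ten suffice if every unknown is required to be a rational
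square. He conjectured that ten can be replaced by
three~\cite[Conjecture~1.1]{Sun2021}. We prove this as well.

From now on, a \emph{term} is an expression formed from variables and
natural-number constants by $x+y$, $xy$, and $2^x$. We identify a term with
the function it defines on $\N$, and write
\[
  \cD=\{A-B: A,B\text{ are terms}\}.
\]
Thus subtraction is used once, at the top, and never inside an exponent.
The tuple $\ba=(a_1,\ldots,a_m)$ consists of parameters, and $\nu_p$ is the
$p$-adic valuation. We prove three theorems.

\begin{theorem}[Divisibility normal form]\label{thm:div}
For every recursively enumerable set $W\subseteq\N^m$, one can effectively
construct $F,E\in\cD$, with $F\geq1$ and $E\geq0$ everywhere, such that
\[
  \ba\in W\ \Longleftrightarrow\
  \exists x\in\N\ \bigl[\,F(\ba,x)\mid E(\ba,x)\,\bigr].
\]
\end{theorem}

\begin{theorem}[Two unknowns]\label{thm:two}
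For every recursively enumerable set $W\subseteq\N^m$, one can effectively
construct terms $A_1,\ldots,A_4$ such that
\begin{equation}\label{eq:two}
  \ba\in W\ \Longleftrightarrow\ \exists x,y\in\N\
  \bigl[\,A_1(\ba,x)\,y+A_2(\ba,x)=A_3(\ba,x)\,y+A_4(\ba,x)\,\bigr].
\end{equation}
Hence no algorithm decides solvability of base-two equations in two
unknowns, and question~\eqref{eq:problem} has a negative answer.
\end{theorem}

The number two is optimal. Even if variable bases are allowed, an equation
in one unknown cannot represent a nonrecursive subset of $\N$; see
Lemma~\ref{lem:one-general}.

\begin{theorem}[Three rational squares]\label{thm:rational}
For every recursively enumerable set $W\subseteq\N^m$, there is an
exponential Diophantine equation
$A(\ba,\alpha,\beta,\gamma)=B(\ba,\alpha,\beta,\gamma)$ such that
\[
  \ba\in W\ \Longleftrightarrow\ \exists r,s,t\in\Q\
  \bigl[\,A(\ba,r^2,s^2,t^2)=B(\ba,r^2,s^2,t^2)\,\bigr].
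\]
In particular, Sun's conjecture holds, and exponential Diophantine
equations in three unknowns are undecidable over $\Q$.
\end{theorem}

In Theorem~\ref{thm:div}, the single number $x$ must carry all the unknowns
of a polynomial equation, and no term can unpack it. Our approach comes from
Shunia's work on integer-division bases~\cite{Shunia2026}. That paper
computes with values that are available only as exponents, and shows that
predicates can be decided without decoding such values. Its main closure
step~\cite[Lemma~16]{Shunia2026} reads the quotient of two hidden exponents
from a geometric series. When $g\mid f$, the congruence in question is
\begin{equation}\label{eq:geometric}
  \frac{B^f-1}{B^g-1}\equiv\frac fg\pmod{B-1}.
\end{equation}
The congruence itself is classical, and its analogue for second-order
recurrences is a standard tool for Hilbert's tenth
problem~\cite{Mat1993}.

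Our hidden values are greatest common divisors of members of $\cD$. They
can be multiplied and, within limits, placed in the exponent of $2^g-1$. A
first use of~\eqref{eq:geometric} shows that any finite system of
divisibilities among them is equivalent to one divisibility in $\cD$. What
is missing is addition. A sum of two hidden values need not be a hidden
value, so a polynomial equation among them cannot be written down.

A second use of the geometric series supplies the sums. Take $z$ to be a
linear function of $x$. We require $z$ to equal an explicit product whose
exponents are hidden values of $z$ itself. This requirement is
multiplicative, so it can be expressed. Modulo $(Y+1)^2$, where $Y$ is a
large power of two, a factor $Y^{2M}+1$ is congruent to $2(1-(Y+1)M)$.
Multiplying such factors therefore adds the hidden exponents $M$. The
product also contains a factor $X$, whose prime exponents store the
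unknowns. A geometric-series quotient divides $X$ out of the residue. The
polynomial equation then holds exactly when $z$ is congruent to a fixed
constant modulo $(Y+1)^2$.

Section~\ref{sec:gcd} develops the rules for greatest common divisors.
Section~\ref{sec:product} studies the product, and
Section~\ref{sec:coding} stores an arbitrary tuple of integers in $X$.
These three sections do not depend on one another.
Section~\ref{sec:main} combines them to prove Theorems~\ref{thm:div}
and~\ref{thm:two}. Besides elementary number theory, that proof uses only
Matiyasevich's theorem on polynomial equations and Vinogradov's
three-primes theorem. Section~\ref{sec:one} treats optimality, and
Section~\ref{sec:rational} proves Theorem~\ref{thm:rational}.

\section{Basic constructions with greatest common divisors}\label{sec:gcd}

All functions in this section have the same finite list of variables. A
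function is called positive if all its values are positive. The class $\cD$
is a ring. Let $\cD^*$ consist of the integer-valued functions $f$ such
that $2^Tf\in\cD$ for some term $T$. This is a ring containing $\cD$, and
\begin{equation}\label{eq:exp-D}
  f\in\cD,\quad f\geq0\qquad\Longrightarrow\qquad 2^f\in\cD^*,
\end{equation}
because $f=A-B$ gives $2^B2^f=2^A$. Define
\[
  \cG=\{\gcd(f_1,\ldots,f_r): r\geq1,\ f_1,\ldots,f_r\in\cD
  \text{ positive}\},
\]
and define $\cG^*\supseteq\cG$ in the same way from $\cD^*$.

A \emph{divisibility relation} is a relation equivalent to $F\mid E$ for
some $F,E\in\cD$ with $F\geq1$ and $E\geq0$. Allowing $F,E\in\cD^*$ gives
the same relations, since both sides can be multiplied by a common factor
$2^T$. All constructions in this section are effective.

\begin{lemma}[Closure properties]\label{lem:closure}
The classes $\cG$ and $\cG^*$ are closed under products and greatest common
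divisors. If $g\in\cG$, then $2^g-1\in\cG^*$. If, in addition, there is a
positive term $T$ with $g\mid T$ everywhere, then $2^g-1\in\cG$.
\end{lemma}

\begin{proof}
Closure under greatest common divisors is clear. For products, use
\[
  \gcd_i(f_i)\cdot\gcd_j(f'_j)=\gcd_{i,j}(f_if'_j).
\]
Now let $g=\gcd(f_1,\ldots,f_r)$, where $f_i=A_i-B_i$ is a positive
difference of terms. The identity
\[
  2^g-1=\gcd(2^{f_1}-1,\ldots,2^{f_r}-1)
\]
and~\eqref{eq:exp-D} give $2^g-1\in\cG^*$. If $g\mid T$, then $2^T-1$ is an
odd multiple of $2^g-1$. Since $2^{A_i}-2^{B_i}=2^{B_i}(2^{f_i}-1)$, we get
\[
  2^g-1=\gcd\bigl(2^T-1,\ 2^{A_1}-2^{B_1},\ldots,2^{A_r}-2^{B_r}\bigr)
  \in\cG.\qedhere
\]
\end{proof}

The next two lemmas play the part that the relation-combining theorem of
Matiyasevich and Robinson~\cite{MR1975} plays for polynomials. Both use the
encoded remainder $B^h\equiv B^{h\bmod g}\pmod{B^g-1}$;
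compare~\cite[Remark~6]{Shunia2026}.

\begin{lemma}[Conjunction]\label{lem:and}
A finite conjunction of divisibility relations is a divisibility relation.
\end{lemma}

\begin{proof}
It is enough to combine $F_1\mid E_1$ and $F_2\mid E_2$, with all four
functions in $\cD$. Put $N=F_1F_2$, $U=E_1F_2$, and $V=E_2F_1$. The
conjunction says that $N$ divides both $U$ and $V$. We have
\[
  2^U+2^V-2\equiv2^{U\bmod N}+2^{V\bmod N}-2\pmod{2^N-1}.
\]
The right side lies between $0$ and $2^N-2$, and it vanishes exactly when
both remainders vanish. So the conjunction is equivalent to
$(2^N-1)\mid(2^U+2^V-2)$. Both sides belong to $\cD^*$
by~\eqref{eq:exp-D}.
\end{proof}

\begin{lemma}[Elimination of greatest common divisors]\label{lem:elim}
If $g,h\in\cG^*$, then $g\mid h$ and $g=h$ are divisibility relations.
\end{lemma}

\begin{proof}
Equality is the conjunction of $g\mid h$ and $h\mid g$. Also, $g$ divides a
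greatest common divisor exactly when it divides every entry. By
Lemma~\ref{lem:and}, it suffices to treat $g\mid h$ for a positive
$h\in\cD^*$. Write $g=\gcd(f_1,\ldots,f_r)$. After multiplying $h$ and all
the $f_i$ by a common factor $2^T$, we may assume that they belong to
$\cD$.

Put $N=f_1\cdots f_r$. Write $N^r=A-A'$ with terms $A,A'$, and set $B=2^A$.
Then $B\geq2$ and $B>N^r$. We claim that
\begin{equation}\label{eq:elim}
  g\mid h\quad\Longleftrightarrow\quad
  \prod_{i=1}^r(B^{f_i}-1)\ \Bigm|\ (B^N-1)^{r-1}(B^h-1).
\end{equation}
Both sides of the last divisibility are positive members of $\cD^*$
by~\eqref{eq:exp-D}, so the claim proves the lemma.

Fix the values of the variables and suppose that $g\mid h$. We count
multiplicities of roots of unity, as Plaisted~\cite{Plaisted1977} did for
sparse polynomials. A primitive $d$th root of unity is a root of
$\prod_i(\xi^{f_i}-1)$ with multiplicity $\#\{i:d\mid f_i\}$. If this
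number is positive, then $d\mid N$. If it equals $r$, then also $d\mid h$.
Hence the monic polynomial $\prod_i(\xi^{f_i}-1)$ divides
$(\xi^N-1)^{r-1}(\xi^h-1)$ in $\Z[\xi]$. Substitute $\xi=B$.

Conversely, assume the divisibility on the right of~\eqref{eq:elim}. The
product $\prod_i(B^{f_i}-1)$ is a multiple of $(B^g-1)^r$. Dividing by
$(B^g-1)^{r-1}$ and applying~\eqref{eq:geometric} with base $B^g$, we obtain
\[
  0\equiv\left(\frac{B^N-1}{B^g-1}\right)^{r-1}(B^h-1)
   \equiv\left(\frac Ng\right)^{r-1}\bigl(B^{h\bmod g}-1\bigr)
   \pmod{B^g-1}.
\]
The last expression is nonnegative and at most $B(B^{g-1}-1)<B^g-1$. It is
therefore zero, which means that $g\mid h$.
\end{proof}

\section{A product that adds its exponents}\label{sec:product}

Let $Y$ be a positive even integer, and put $D=Y-1$ and $n=Y+1$. For
positive integers $X,M_1,\ldots,M_s$, define
\begin{equation}\label{eq:Z}
  Z=X\cdot\frac{Y^{D^3}+1}{Y^{DX}+1}\cdot
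    \prod_{j=1}^s\bigl(Y^{2M_j}+1\bigr).
\end{equation}
The first lemma carries the geometric-series congruence to second order
and finds the sum of the $M_j$ in the residue of $Z$. The second shows
that, for a suitable $Y$, the factor $X$ can be read back from $Z$ by
greatest common divisors.

\begin{lemma}[Second-order residue]\label{lem:residue}
If $X\mid D$, then $Z/X$ is an integer congruent to $1$ modulo $Y$, and
\begin{equation}\label{eq:residue}
  Z\equiv2^{s+2}\Bigl(1-n\bigl(X-3+M_1+\cdots+M_s\bigr)\Bigr)\pmod{n^2}.
\end{equation}
\end{lemma}

\begin{proof}
The integers $f=DX$ and $r=D^2/X$ are odd, and $fr=D^3$. Hence
\[
  \Gamma:=\frac{Y^{D^3}+1}{Y^{DX}+1}=\sum_{i=0}^{r-1}(-Y)^{fi}
\]
is an integer congruent to $1$ modulo $Y$. So is each $Y^{2M_j}+1$, which
proves the first assertion.

Since $-Y=1-n$, the binomial theorem gives $(-Y)^e\equiv1-ne\pmod{n^2}$ for
all $e\in\N$. Consequently
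\begin{equation}\label{eq:factor}
  Y^{2M_j}+1\equiv2(1-nM_j)\pmod{n^2},
\end{equation}
and, with the integer $h=f(r-1)/2$,
\[
  \Gamma\equiv r-nf\,\frac{r(r-1)}2=r(1-nh)\pmod{n^2}.
\]
Now $D=n-2$, so $Xr=D^2\equiv4(1-n)\pmod{n^2}$. Also
$2h=D^3-DX\equiv2X-8\pmod n$, and $n$ is odd, so $h\equiv X-4\pmod n$.
Therefore
\[
  X\Gamma\equiv4(1-n)\bigl(1-n(X-4)\bigr)\equiv4\bigl(1-n(X-3)\bigr)
  \pmod{n^2}.
\]
Multiplying by the congruences~\eqref{eq:factor} gives~\eqref{eq:residue}.
\end{proof}

\begin{lemma}[Recovery from the product]\label{lem:recovery}
Let $X$ be odd, let $K$ be the largest power of two dividing $X+1$, and let
$Y=2^{KX}$. If $X\mid D$, then $Z$ is odd, and
\[
  \gcd(Z+1,\,2^Z)=K,\qquad \gcd(Z,\,2^{KZ}-1)=X.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:residue}, $Z=XS$ with an integer $S\equiv1\pmod Y$. In
particular, $Z$ is odd. Both $2K$ and $Y$ are powers of two, and
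$2K\leq2^K\leq Y$, so $2K\mid Y$. Thus
\[
  Z+1\equiv X+1\equiv K\pmod{2K}.
\]
So $K$ is the largest power of two dividing $Z+1$. As $K\leq Z+1\leq2^Z$,
the first identity follows.

We have $X\mid2^{KX}-1$ and $X\mid Z$, hence $X\mid2^{KZ}-1$. It remains to
show that $S$ is coprime to $2^{KZ}-1$. By~\eqref{eq:Z}, every prime
$p\mid S$ divides $2^{Ke}+1$ for some positive integer $e$. If $p$ also
divided $2^{KZ}-1$, then
\[
  1\equiv2^{KeZ}\equiv(-1)^Z=-1\pmod p,
\]
which is impossible because $S$ is odd.
\end{proof}

\section{Two coding lemmas}\label{sec:coding}

For positive integers $X,D$ with $X$ odd, define
\begin{align}
  I_j&=\gcd(X^{j+1},D^j) &&(j\geq0),\label{eq:I}\\
  u_i&=\frac{I_{2i-1}^2}{I_{2i-2}I_{2i}} &&(i\geq1),\label{eq:u}\\
  V_i&=\tfrac12\bigl(u_{6i-5}+u_{6i-4}+u_{6i-3}
          -u_{6i-2}-u_{6i-1}-u_{6i}\bigr) &&(i\geq1).\label{eq:V}
\end{align}
For every prime $p$, the valuation
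$\nu_p(I_j)=\min\{(j+1)\nu_p(X),\,j\nu_p(D)\}$ is a concave function of
$j$, and it vanishes for $p=2$. Hence each $u_i$ is an odd positive
integer, and
\begin{equation}\label{eq:V-integer}
  V_i=V_i(X,D)\in\Z.
\end{equation}
We show that $(V_1,\ldots,V_k)$ can be made equal to any tuple of integers
while the hypotheses of Lemma~\ref{lem:recovery} hold. The $u_i$ will be
large primes.

We use Vinogradov's theorem in the following
form~\cite[Theorem~8.1]{Nathanson1996}. There is a constant $c>0$ such that
every sufficiently large odd integer $N$ has at least $cN^2/(\log N)^3$
ordered representations as a sum of three primes.

\begin{lemma}[Large prime summands]\label{lem:primes}
For all $v_1,\ldots,v_k\in\Z$, there are an integer $U>25$ and distinct
primes $q_1,\ldots,q_{6k}$ in $(\sqrt U,U]$ such that
\[
  2v_i=q_{6i-5}+q_{6i-4}+q_{6i-3}-q_{6i-2}-q_{6i-1}-q_{6i}
  \qquad(1\leq i\leq k).
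\]
\end{lemma}

\begin{proof}
Take a large odd $N$ and put $U=2N$. The $2k$ numbers
\[
  N+2v_1,\ N,\ N+2v_2,\ N,\ \ldots,\ N+2v_k,\ N
\]
are odd and lie in $[N/2,U]$. We write them in turn as sums of three
primes. At each step, at most $3U^{3/2}$ representations have a summand not
exceeding $\sqrt U$, at most $3U$ have two equal summands, and at most
$18kU$ use a prime chosen earlier. For large $N$, Vinogradov's theorem
provides a representation of none of these kinds.
\end{proof}

\begin{lemma}[Coding by prime exponents]\label{lem:coding}
Let $v_1,\ldots,v_k\in\Z$ and $L\in\N$. There is an odd positive integer
$X$ with the following property. If $K$ is the largest power of two
dividing $X+1$ and $D=2^{KX}-1$, then
\[
  2^L\mid K,\qquad X\mid D,\qquad V_i(X,D)=v_i\quad(1\leq i\leq k).
\]
\end{lemma}

\begin{proof}
Take $U$ and $q_1,\ldots,q_{6k}$ from Lemma~\ref{lem:primes}. Each $q_l$
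exceeds $5$. For an odd prime $p$, put $w_p=\nu_p(2^{p-1}-1)\geq1$.

\smallskip
\noindent\emph{Choosing the exponents.}
Let $X=\prod p^{c_p}$, taken over all odd primes $p\leq U$, where
\begin{equation}\label{eq:exponents}
  c_p=(2l-2)w_p+1\quad\text{if }p=q_l,\qquad
  c_p\geq\max\{U,12kw_p\}\quad\text{otherwise}.
\end{equation}
Put $\kappa=\max\{U,L\}$. Modulo $2^\kappa$, the powers of $5$ are exactly
the residues congruent to $1$ modulo $4$, so $3$ and $5$ generate all odd
residues. By increasing $c_3$ and $c_5$, we may therefore arrange that
$X\equiv-1\pmod{2^\kappa}$. Then $2^\kappa\mid K$, and in particular
$2^L\mid K$.

\smallskip
\noindent\emph{Computing the valuations of $D$.}
Let $p\leq U$ be an odd prime. We check that $p-1$ divides $KX$. Suppose
that $\ell$ is prime and $e=\nu_\ell(p-1)\geq1$, so that $\ell^e<U$. If
$\ell=2$, then $e\leq\kappa$. If $\ell$ is one of the $q_l$, then
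$\ell^2>U$, so $e=1\leq c_\ell$. In the remaining case,
$e\leq U\leq c_\ell$. Thus $\ell^e\mid KX$ in every case.

For an odd prime $p$ and an integer $A>1$ with $A\equiv1\pmod p$, the
lifting-the-exponent formula states that
$\nu_p(A^t-1)=\nu_p(A-1)+\nu_p(t)$ for $t\geq1$. With $A=2^{p-1}$ and
$t=KX/(p-1)$, it gives
\[
  \nu_p(D)=w_p+c_p.
\]
Hence $X\mid D$, and
\begin{equation}\label{eq:I-valuation}
  \nu_p(I_j)=jc_p+\min\{c_p,jw_p\}.
\end{equation}

\smallskip
\noindent\emph{Isolating the primes.}
Fix $i\leq6k$. Only primes dividing $X$ can divide $u_i$. For such a prime,
\eqref{eq:I-valuation} gives
\[
  \nu_p(u_i)=2\min\{c_p,(2i-1)w_p\}-\min\{c_p,(2i-2)w_p\}
             -\min\{c_p,2iw_p\}.
\]
This is zero if $c_p\geq2iw_p$. That case covers the primes $q_l$ with
$l>i$ and all primes outside the list. It is also zero if
$c_p\leq(2i-2)w_p$. That case covers the $q_l$ with $l<i$, for which
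$c_p\leq(2i-4)w_p+1$. Finally, for $p=q_i$ we have
$(2i-2)w_p<c_p\leq(2i-1)w_p$, and so
\[
  \nu_p(u_i)=2c_p-(2i-2)w_p-c_p=1.
\]
Therefore $u_i=q_i$ for all $i\leq6k$. By~\eqref{eq:V} and the choice of
the primes, $V_i=v_i$ for all $i\leq k$.
\end{proof}

\section{The normal form and the negative answer}\label{sec:main}

Fix a recursively enumerable set $W\subseteq\N^m$. By Matiyasevich's
theorem~\cite{Mat1970,Mat1993} and the four-square theorem, one can
effectively find $k\geq1$ and a polynomial $P$ with integer coefficients
such that
\begin{equation}\label{eq:DPRM}
  \ba\in W\ \Longleftrightarrow\
  \exists v_1,\ldots,v_k\in\Z\ \bigl[\,P(\ba,v_1,\ldots,v_k)=0\,\bigr].
\end{equation}
Let $\delta\geq1$ be an integer bounding its total degree.

For the moment, regard $X$ and $I_0,\ldots,I_{12k}$ as indeterminates, and
read \eqref{eq:u} and~\eqref{eq:V} as definitions of rational functions.
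Put $b_i=a_i+1$. Then
\begin{equation}\label{eq:Q}
  Q=(2I_0I_1\cdots I_{12k})^\delta\,P(b_1-1,\ldots,b_m-1,V_1,\ldots,V_k)
\end{equation}
is a polynomial in the $b_i$ and $I_j$ with integer coefficients. Separate
the signs in $Q+3-X$ by writing
\begin{equation}\label{eq:signs}
  Q+3-X=(\mu_1+\cdots+\mu_\rho)-(\mu'_1+\cdots+\mu'_\sigma),
\end{equation}
where each $\mu_j$ and $\mu'_j$ is a monomial in the $b_i$, the $I_j$, and
$X$, with a positive integer coefficient. Put $s=\rho+2\sigma$. Choose an
integer $C\geq3$ bounding the sum of the absolute values of the
coefficients of $Q$, and an integer $d\geq1$ with $d\geq(12k+1)\deg Q$. Let
$L$ be the term
\[
  L=dCb,\qquad\text{where } b=b_1\cdots b_m.
\]
The numbers $s,C,d$ depend only on $P$.

Now let $\ba\in\N^m$, and let $K,X$ be positive integers with $X$ odd. We
attach to the triple $(\ba,K,X)$ the numbers
\begin{equation}\label{eq:YDn}
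  Y=2^{KX},\qquad D=Y-1,\qquad n=Y+1,
\end{equation}
the values $I_j$ and $V_i$ given by \eqref{eq:I}--\eqref{eq:V}, the list of
positive integers
\begin{equation}\label{eq:M}
  (M_1,\ldots,M_s)=(\mu_1,\ldots,\mu_\rho,\ \mu'_1,\ldots,\mu'_\sigma,\
                    D\mu'_1,\ldots,D\mu'_\sigma),
\end{equation}
and the positive rational number $Z$ given by~\eqref{eq:Z}.

\begin{lemma}[Polynomial test]\label{lem:test}
If $2^L\mid K$ and $X\mid D$, then $Z$ is an integer, and
\[
  n^2\mid Z-2^{s+2}\quad\Longleftrightarrow\quad P(\ba,V_1,\ldots,V_k)=0.
\]
\end{lemma}

\begin{proof}
Since $1+D\equiv-1\pmod n$, equations \eqref{eq:signs} and~\eqref{eq:M}
give
\[
  X-3+M_1+\cdots+M_s\equiv Q\pmod n.
\]
By Lemma~\ref{lem:residue}, $Z$ is an integer and
$Z-2^{s+2}\equiv-2^{s+2}nQ\pmod{n^2}$. As $n$ is odd, the divisibility in
the statement is equivalent to $n\mid Q$.

Each $b_i$ is at most $b$, and $I_j\leq X^{12k+1}$ for $j\leq12k$. Also
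$K\geq2^L>L$. Hence
\[
  |Q|\leq C(bX)^d\leq(CbX)^d<2^{dCbX}=2^{LX}<n.
\]
So $n\mid Q$ holds exactly when $Q=0$. The $I_j$ are positive, and the
lemma follows from~\eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
Define three functions of the unknown $x$ by
\begin{equation}\label{eq:zKX}
  z=2x+1+2^{s+2},\qquad K=\gcd(z+1,\,2^z),\qquad X=\gcd(z,\,2^{Kz}-1).
\end{equation}
The values of $X$ are odd, so all the quantities attached to $(\ba,K,X)$
become functions of $(\ba,x)$. Let $R(\ba,x)$ be the conjunction of the
four conditions
\begin{equation}\label{eq:system}
  2^L\mid K,\qquad X\mid D,\qquad z=Z,\qquad n^2\mid2x+1.
\end{equation}
We show that $R$ is a divisibility relation and that $\ba\in W$ if and only
if $R(\ba,x)$ holds for some $x$.

\smallskip
\noindent\emph{Reducing the system to one divisibility.}
We apply Lemma~\ref{lem:closure} repeatedly. Every positive term belongs to
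$\cG$, and so does $K$. The function $Kz$ divides the term $z2^z$, so
$2^{Kz}-1\in\cG$ and $X\in\cG$. The function $KX$ divides the same term, so
$D\in\cG$. It follows that every $I_j$ and every $M_j$ belongs to $\cG$. By
Lemma~\ref{lem:elim}, the first two conditions in~\eqref{eq:system} are
divisibility relations.

For each $e\in\cG$, we have $KXe\in\cG$, and hence $Y^e-1\in\cG^*$. Thus
\[
  Y^e+1=\frac{Y^{2e}-1}{Y^e-1}
\]
is a quotient of two members of $\cG^*$. The exponents $D^3$, $DX$, and
$2M_j$ in~\eqref{eq:Z} all belong to $\cG$. Therefore $Z=g/h$ with
$g,h\in\cG^*$, and the third condition reads $zh=g$. Since $nD=Y^2-1$, the
fourth reads
\[
  (Y^2-1)^2\mid(2x+1)D^2.
\]
Lemma~\ref{lem:elim} applies to both. By Lemma~\ref{lem:and}, $R$ is
equivalent to $F\mid E$ for some $F,E\in\cD$ with $F\geq1$ and $E\geq0$,
and these functions are obtained effectively from $P$.

\smallskip
\noindent\emph{From a solution to membership.}
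Suppose that $R(\ba,x)$ holds. The last two conditions give
$n^2\mid Z-2^{s+2}$, and the first two allow us to apply
Lemma~\ref{lem:test}. Hence $P(\ba,V_1,\ldots,V_k)=0$. The $V_i$ are
integers by~\eqref{eq:V-integer}, so $\ba\in W$ by~\eqref{eq:DPRM}.

\smallskip
\noindent\emph{From membership to a solution.}
Suppose that $\ba\in W$, and choose integers $v_i$ with
$P(\ba,v_1,\ldots,v_k)=0$. Apply Lemma~\ref{lem:coding} to these integers
and to $L=L(\ba)$. Call the resulting numbers $X_0$ and $K_0$, and let
$D_0,n_0,Z_0$ be the quantities attached to $(\ba,K_0,X_0)$. Then
$2^L\mid K_0$ and $X_0\mid D_0$, and Lemma~\ref{lem:test} gives
\begin{equation}\label{eq:honest}
  n_0^2\mid Z_0-2^{s+2}.
\end{equation}
Since $L\geq3$, we have $X_0\geq K_0-1\geq7$, and~\eqref{eq:Z} gives
$Z_0\geq2^sX_0>2^{s+2}$. By Lemma~\ref{lem:recovery}, $Z_0$ is odd. There
is therefore an $x\in\N$ for which $z=Z_0$.

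For this $x$, Lemma~\ref{lem:recovery} shows that the functions
in~\eqref{eq:zKX} take the values $K=K_0$ and $X=X_0$. Hence $D=D_0$,
$n=n_0$, and $Z=Z_0=z$. The first three conditions in~\eqref{eq:system}
hold, and the fourth is~\eqref{eq:honest}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $F$ and $E$ from Theorem~\ref{thm:div}, and write $F=A_1-A_3$ and
$E=A_4-A_2$ with terms $A_i$. Because $F\geq1$ and $E\geq0$, the relation
$F\mid E$ holds exactly when $Fy=E$ for some $y\in\N$. Rearranging this
equation gives~\eqref{eq:two}. If $W\subseteq\N$ is recursively enumerable
but not recursive, substituting numerals for the parameter gives a
computable sequence of base-two equations in $x,y$ whose solvability is
undecidable.
\end{proof}

\begin{corollary}\label{cor:integer-value}
No algorithm decides, given one-variable functions $E,F\in\cD$ with $F$
positive, whether $E(x)/F(x)$ is an integer for some $x\in\N$.
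\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:div} to a nonrecursive, recursively enumerable set.
\end{proof}

\begin{remark}[Number of solutions]\label{rem:fold}
The representation~\eqref{eq:JM} of Jones and Matiyasevich can be taken
single-fold, that is, with at most one solution for each $\ba$. Ours is
not, since most exponents in~\eqref{eq:exponents} can be taken arbitrarily
large. We do not know whether single-fold representations by equations in
two unknowns always exist.
\end{remark}

\section{One unknown is not enough}\label{sec:one}

This section shows that Theorem~\ref{thm:two} is sharp, and we claim no
novelty for its two lemmas. The first is due to Levitz~\cite{Levitz1985}.
The second is a direct consequence of known properties of the real
exponential field.

\begin{lemma}[Base two]\label{lem:one}
Solvability of base-two equations in one unknown is decidable.
\end{lemma}

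\begin{proof}
Let $f\in\cD$ have one variable. It suffices to compute either an integer
to which $f$ is identically equal, or a sign $\varepsilon$ and a bound
beyond which $\varepsilon f(x)\geq x/2$. We use induction on the nesting
depth of exponentials. The assertion is clear for polynomials.

In general, expand $f=\sum_ip_i2^{T_i}$, where $p_i\in\Z[x]$ and the $T_i$
are terms of smaller depth. The induction hypothesis applies to each $T_i$
and each $T_i-T_j$. Merge summands whose exponents differ by a constant,
keeping the smaller exponent, and delete those with $p_i=0$. If none
remain, then $f=0$. Otherwise, renumber them so that $T_1-T_i\geq x/2$ for
all $i>1$, beyond a computable bound.

If $T_1$ is constant, there is no other summand, because $T_i\geq0$. Then
$f$ is a polynomial. If $T_1$ is not constant, then beyond a computable
bound we have $T_1\geq x/2$, the integer $p_1(x)$ has a fixed nonzero sign
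$\varepsilon$, and $\sum_{i>1}|p_i(x)|2^{-x/2}\leq1/2$. There
$\varepsilon f(x)\geq2^{x/2-1}$, which is at least $x/2$ for $x\geq4$.
\end{proof}

\begin{lemma}[Variable bases]\label{lem:one-general}
For every exponential Diophantine equation $A(a,x)=B(a,x)$, the set of
$a\in\N$ for which it has a solution $x\in\N$ is recursive.
\end{lemma}

\begin{proof}
We use two facts about the structure $(\mathbb R,+,\cdot,\exp)$. Every
definable subset of $\mathbb R$ is a finite union of points and
intervals~\cite{Wilkie1996}. Every definable function of one variable is
eventually bounded by a fixed iterate of $\exp$~\cite{DM1994}.

Exponentiation on the nonnegative reals is definable in this structure. For
real $a\geq0$, let $\beta(a)$ be the largest boundary point of the set of
real solutions $x\geq0$, or $0$ if there is no such point. The function
$\beta$ is definable, so its values on $\N$ are bounded by a recursive
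function $\theta$. On $(\beta(a),\infty)$ the equation holds either
everywhere or nowhere. If it has a solution in $\N$, it therefore has one
with $x\leq\theta(a)+1$.
\end{proof}

\section{Rational unknowns and Sun's conjecture}\label{sec:rational}

As in~\cite{Sun2021}, exponentiation is applied only to nonnegative
arguments. Sun observed that a single rational unknown can force several
others to be integers~\cite[Lemma~2.1]{Sun2021}. We let the same unknown
also supply the exponent $1/2$, which removes the squares.

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
Write the equation in~\eqref{eq:two} as $S(\ba,x,y)=T(\ba,x,y)$. Put
\[
  H=2\cdot4^\alpha\cdot9^\beta\cdot\gamma,\qquad
  S'=S(\ba,\alpha^H,\beta^H),\qquad T'=T(\ba,\alpha^H,\beta^H),
\]
and let $A=B$ be the equation
\begin{equation}\label{eq:rational}
  4H^2+1+(S')^2+(T')^2=4H+2S'T'.
\end{equation}
For nonnegative real $\alpha,\beta,\gamma$, it holds exactly when $H=1/2$
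and $S'=T'$.

Suppose that it holds at $(\alpha,\beta,\gamma)=(r^2,s^2,t^2)$, with
$r,s,t\in\Q$. From $H=1/2$ we get $t\neq0$ and
\[
  2^{r^2}3^{s^2}=\frac1{2|t|}\in\Q.
\]
Raise both sides to a common denominator of $r^2$ and $s^2$, and compare
valuations at $2$ and $3$. This shows that $r^2$ and $s^2$ are integers, so
$r$ and $s$ are integers. Then $\alpha^H=|r|$ and $\beta^H=|s|$ are natural
numbers solving $S=T$, and $\ba\in W$.

Conversely, let $\ba\in W$, and let $x,y\in\N$ solve $S=T$. Take $r=x$,
$s=y$, and $t=1/(2^{x^2+1}3^{y^2})$. Then $H=1/2$, $\alpha^H=x$, and
$\beta^H=y$, so~\eqref{eq:rational} holds. Choosing $W$ nonrecursive gives
the two undecidability statements.
\end{proof}

\begin{remark}
At a solution in rational squares, every subexpression
of~\eqref{eq:rational} has a nonnegative rational value. So
Theorem~\ref{thm:rational} holds whether or not irrational intermediate
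values are admitted.
\end{remark}

\section*{AI Assistance Disclosure}
The proofs were found and the text was written by Claude, an AI model,
starting from the ideas of~\cite{Shunia2026}. They have not been verified
in a proof assistant.

\end{document}
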